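# Polish groups are not free: a proof by nested cubes

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

**§1 One set of equations**

> [We solve $y_n=a_ny_{n+1}^3$ in any complete metric group, for suitable $a_n$ near the unit. Hence no homomorphism onto $\mathbb Z$ has dense kernel.]

**§2 Conclusions**

> [The theorem follows at once. As a supplement we recover the version for all non-discrete groups.]

## §0 Introduction

Can an uncountable free group carry a Polish group topology? The question was posed by Becker and Kechris [BeKe96], and by Evans for automorphism groups of countable structures. Solecki [So99] ruled out free abelian groups. Shelah answered Evans in [Sh03] and then proved the following, the main theorem of [Sh11]. It can also be deduced from an older theorem of Dudley [Du61].

**0.1 Theorem.** 1) *An uncountable Polish group is never free.*

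2) *A group $G$ is not free provided that*

- (a) *$\mathfrak d$ is a complete metric on $G$,*
- (b) *multiplication and inversion are continuous for $\mathfrak d$,*
- (c) *some dense subset of $G$ has cardinality $<|G|$.*

We give a simpler proof. It consists of 1.1–1.3 and 2.1, and it quotes no theorem.

*The idea.* If $G$ is free, a small dense set leaves some basis letter $t$ unused. So there are elements arbitrarily near the unit in which $t$ has exponent sum exactly $1$. For suitable such elements $a_n$ the expression
$$a_0\bigl(a_1\bigl(a_2(\cdots)^3\bigr)^3\bigr)^3$$
converges. The exponent sum of $t$ in the limit must then be the $3$-adic number $1+3+9+\cdots=-\tfrac12$, which is not an integer.

**0.2 Discussion** (earlier proofs). 1) The proof in [Sh11, §3, §4] begins with a general lemma on solving equations in metric algebras. It then diagonalizes against a countable retract, using facts about roots in free groups. Paolini and Shelah [PaSh17] use word length and an unbounded family of sequences of exponents instead.

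2) The simplest earlier proof known to us is Dudley's; see the accounts in [Sl13, §1] and [SSW25, Appendix B]. It solves $y_n=g_ny_{n+1}^{r_n}$ by a passage to the limit, and it also needs

- (i) the inequality $\|g^k\|\ge\max\{k,\|g\|\}$ for word length, where $g\neq e$ and $k\ge1$, which rests on cyclic reduction;
- (ii) exponents $r_n=n+\sum_{\ell\le n}\|g_\ell\|$, adapted to the elements as they are chosen;
- (iii) a division into cases according to whether $y_{n+1}=e$;
- (iv) an iterated estimate showing that the first unknown has length at least $n$ for every $n$.

Steps (ii)–(iv) remain even if that argument is applied only to homomorphisms into $\mathbb Z$.

We keep the passage to the limit, for one fixed word, and drop all of (i)–(iv). The unused letter lets us prescribe the value of a homomorphism on the small elements, so there are no lengths to estimate. The contradiction comes from the identity $2(1+3k)+1=3(2k+1)$.

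**0.3 Discussion** (what is borrowed). Infinitely nested powers go back to Higman [Hi52] and Dudley, and the proof of 1.1 is Dudley's construction with constant exponent. Divisibility arguments for homomorphisms into $\mathbb Z$ go back to Specker [Sp50], and testing with a $p$-adic sum that is not an integer is a familiar device in abelian group theory. De Smit [dS92] used homomorphisms into $\mathbb Z$ to show that the Hawaiian earring group is not free.

The statement of 1.2 is a special case of Dudley's theorem. It is also a special case of a lemma of Corson [Co18, Lemma 11] on closed kernels, whose proof produces a homomorphic image of $\widehat{\mathbb Z}$. Small elements with prescribed images appear in the proof of [CoCo19, Theorem C], where continuum many nested products are compared. These last two arguments are the closest to ours. Only the short route to 0.1 is offered as new.

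**0.4 Notation.** 1) $\omega$ is the set of natural numbers, $m,n$ range over $\omega$, and $e$ is the unit of a group.

2) A *complete metric group* is a pair $(G,\mathfrak d)$ satisfying (a) and (b) of 0.1. The metric need not be invariant.

3) Homomorphisms are not assumed to be continuous.

## §1 One set of equations

**1.1 The Cube Lemma.** *Assume*

- (a) *$G$ is a complete metric group,*
- (b) *$A\subseteq G$ has $e$ in its closure.*

*Then there are $a_n\in A$ and $y_n\in G$ such that $y_n=a_ny_{n+1}^3$ for every $n<\omega$.*

*Proof.* We choose $a_m$ by induction on $m$. Given $a_0,\dots,a_{m-1}$, define continuous maps $w_{n,m}:G\to G$ for $n\le m$ by
$$w_{m,m}(x)=x,\qquad w_{n,m}(x)=a_n\,w_{n+1,m}(x)^3\quad(n<m).$$
There are finitely many of them, so by (b) we can choose $a_m\in A$ with
$$\mathfrak d\bigl(w_{n,m}(a_m),\,w_{n,m}(e)\bigr)<2^{-m}\quad\text{for all }n\le m.\tag{$*$}$$

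By definition $w_{n,m+1}(x)=w_{n,m}(a_mx^3)$, so $w_{n,m+1}(e)=w_{n,m}(a_m)$. Hence by $(*)$ the sequence $\langle w_{n,m}(e):n\le m<\omega\rangle$ is Cauchy for each $n$. Call its limit $y_n$. Letting $m\to\infty$ in $w_{n,m}(e)=a_nw_{n+1,m}(e)^3$ gives $y_n=a_ny_{n+1}^3$. $\square_{1.1}$

**1.2 Claim.** *No homomorphism from a complete metric group onto $\mathbb Z$ has dense kernel.*

*Proof.* Suppose $h$ is one. The set $A=h^{-1}(1)$ is a translate of the kernel, so it is dense. Take $a_n,y_n$ as in 1.1. Then $h(y_n)=1+3h(y_{n+1})$, that is,
$$2h(y_n)+1=3\,\bigl(2h(y_{n+1})+1\bigr).$$
So the odd integer $2h(y_0)+1$ is divisible by every power of $3$, a contradiction. $\square_{1.2}$

The next fact is all that the theorem needs about free groups.

**1.3 Fact.** *If $F$ is an uncountable free group, $D\subseteq F$ and $|D|<|F|$, then some homomorphism from $F$ onto $\mathbb Z$ vanishes on $D$.*

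*Proof.* Write each member of $D$ as a word in a fixed basis. The letters used generate a subgroup of cardinality at most $|D|+\aleph_0<|F|$, so some basis letter $t$ is unused. Send $t$ to $1$ and the other basis letters to $0$. $\square_{1.3}$

## §2 Conclusions

**2.1 Conclusion.** *Theorem 0.1 holds.*

*Proof.* For part (2), let $D$ be dense with $|D|<|G|$. Finite sets are closed, so $D$ is infinite and $G$ is uncountable. If $G$ were free, 1.3 would give a homomorphism onto $\mathbb Z$ whose kernel includes $D$, contrary to 1.2.

Part (1) is a special case, since a Polish group has a compatible complete metric and a countable dense subset. $\square_{2.1}$

**2.2 Remark.** 1) The proof of 1.3 works for any group with a presentation in which every relator has exponent sum $0$ in every generator. So in 0.1 "free" may be replaced by "free abelian", "free nilpotent", "free solvable" or "right-angled Artin", with the same proof. The last case is the title result of [PaSh17], obtained here without normal forms.

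2) Continuity of inversion was not used. For Dudley's proof this is observed in [SSW25, Appendix B].

$$*\qquad*\qquad*$$

In [Sh11, 4.1] the theorem is supplemented in two ways: clause (c) is weakened to non-discreteness, and a statement on retracts is added. Both follow from 1.2, as does Dudley's theorem on homomorphisms from complete metric groups to free groups. For this supplement only, we quote two classical results.

- *Nielsen–Schreier:* every subgroup of a free group is free.
- *Baire:* if a non-empty complete metric space is the union of countably many closed sets, then one of them has non-empty interior.

**2.3 Claim** (Dudley). *Every homomorphism $f$ from a complete metric group $G$ to a free group has open kernel.*

*Proof.* Otherwise there are $g_n\to e$ with $f(g_n)\ne e$. Let $D$ be the countable subgroup they generate, $H$ its closure, and $K=H\cap\ker f$. Closed subgroups of $G$ are complete metric groups, and their images under $f$ are free by Nielsen–Schreier.

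$(*)_1$ $f(H)$ is countable.

[Why? Otherwise 1.3 gives a homomorphism $h$ from $f(H)$ onto $\mathbb Z$ vanishing on $f(D)$. Then $h\circ f$ contradicts 1.2 for $H$.]

$(*)_2$ $K$ is closed.

[Why? Otherwise $f(\overline K)$ is a non-trivial free group, so it has a homomorphism $h$ onto $\mathbb Z$. Then $h\circ f$ contradicts 1.2 for $\overline K$.]

So $H$ is the union of countably many closed cosets of $K$. By Baire one of them has interior in $H$, hence $K$ is open in $H$. Thus $g_n\in K$ for large $n$, a contradiction. $\square_{2.3}$

**2.4 Conclusion.** *Let $G$ be a non-discrete complete metric group. Then some countable $B\subseteq G$ is included in no free retract of $G$. In particular:*

- (a) *$G$ is not free;*
- (b) *if every countable subgroup of $G$ is free, then no countable retract of $G$ includes $B$.*

*Proof.* Let $B=\{g_n:n<\omega\}$, where $g_n\ne e$ and $g_n\to e$. By 2.3, a retraction onto a free subgroup sends some $g_n$ to $e$, so that $g_n$ is not in the subgroup. For (a), note that $G$ is a retract of itself. Clause (b) is immediate. $\square_{2.4}$

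The other topics of [Sh11] (general metric algebras, uncountable structures, Borel abelian groups and stability) are not treated here.
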